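\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mi}{\overline M_i}
\newcommand{\LI}{\mathrm{LI}}
\newcommand{\LS}{\mathrm{LS}}

\title{\bf Necessary and sufficient conditions for the causal boundary to agree with the conformal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flores, Herrera and S\'anchez proved that the causal completion of a spacetime $M$ agrees with the accessible part of a chronologically complete conformal completion whenever the conformal boundary is timelike deformable and timelike transitive. We replace these hypotheses by necessary and sufficient ones.

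(I) We characterize the agreement for an arbitrary boundary. For globally hyperbolic $M$, it holds if and only if $M$ is locally connected at the accessible boundary points.

(II) For a $C^{1,1}$ boundary, it holds if and only if the future accessible points and the past accessible points form open subsets of the boundary. This criterion fails for $C^{1,\alpha}$ boundaries, for every $\alpha<1$.

Examples show that timelike transitivity is not necessary, but that it cannot simply be dropped, even for Lipschitz domains of $\LL^4$.
\end{abstract}

\tableofcontents

\section{Presentation of the results}

The causal completion (c-completion) $\overline M$ of a strongly causal spacetime originates in \cite{GKP}, and took its present form through \cite{Sz,H,MR,F,FHS}. It is intrinsic, but hard to compute. A conformal completion is just the closure of $M$ in a larger spacetime, so it is easy to compute but depends on the embedding. One wants to know when the second computes the first.

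The basic answer is due to Flores, Herrera and S\'anchez \cite[Th.~4.16]{FHS}. For a chronologically complete envelopment, the two completions are equivalent as point sets, topological spaces and chronological sets, provided that the boundary is \emph{timelike deformable} and \emph{timelike transitive}. They verified these hypotheses for $C^1$ boundaries which are strongly accessible and causally tame \cite[Cor.~4.28]{FHS}, and for $C^1$ boundaries without timelike points \cite[Th.~4.32]{FHS}.

The closest later work concerns globally hyperbolic spacetimes. M\"uller \cite{Mu1,Mu2} identified the future boundaries for embeddings with causally convex, future compact closure. Costa e Silva, Flores and Herrera \cite{CFH} obtained a related identification for the closed limit topology. Ak\'e, Flores and S\'anchez \cite{AFS} identified a smooth timelike boundary with a part of the c-boundary. All these results give sufficient conditions, and we know of no previous characterization.

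Section~\ref{s3} deals with arbitrary boundaries. An obvious necessary condition, called (O), is that the futures and pasts of points of $M$ be open in the accessible conformal completion. Theorem~\ref{main} shows that equivalence amounts to (O) together with two weak forms of transitivity. If the conformal completion is compact and all its points are accessible, the latter can be replaced by the Hausdorff property of $\overline M$ (Cor.~\ref{haus}). If $M$ is globally hyperbolic, all three conditions reduce to the local connectedness of $M$ at the boundary (Th.~\ref{gh}).

Section~\ref{s4} deals with regular boundaries, whose causal character may change from point to point. First, causal tameness is removed from \cite[Cor.~4.28]{FHS} (Cor.~\ref{c1}). Then we prove (Th.~\ref{c11}):
\begin{quote}\em
If the boundary is $C^{1,1}$, the completions are equivalent if and only if the sets of future accessible and of past accessible points are open in the boundary.
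\end{quote}
So, for these boundaries, transitivity can be omitted and deformability can be weakened to a condition which no longer compares different timelike curves. The difficulty lies at the null points which are accessible from both sides. It is overcome by a concavity property on a space of curves.

The Appendix shows that these statements are accurate. The criterion above is false for $C^{1,\alpha}$ boundaries if $\alpha<1$ (Prop.~\ref{e1}). Timelike transitivity is not necessary for the equivalence (Prop.~\ref{e2}). Finally, the most natural strengthening of \cite[Th.~4.16]{FHS}, namely that deformability alone suffices, is false even for Lipschitz boundaries (Th.~\ref{e3}). We do not settle whether deformability alone suffices for $C^1$ or $C^{1,\alpha}$ boundaries.

\section{Preliminaries}

Spacetimes are smooth, connected and strongly causal. Dual statements, obtained by reversing the time-orientation, are used without further comment.

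\subsection{The c-completion}

An IP is the chronological past of a chain $a_1\ll a_2\ll\cdots$ in $M$, and an IF is the dual notion. The inclusions $P\subset\downarrow F$ and $F\subset\uparrow P$ of an IP and an IF in the common past and future both mean that $p\ll q$ for all $p\in P$, $q\in F$. We write $P\sim_SF$ if $P$ is a maximal IP in $\downarrow F$ and $F$ is a maximal IF in $\uparrow P$. If $P$ (resp.\ $F$) has no such partner, we write $P\sim_S\emptyset$ (resp.\ $\emptyset\sim_SF$).

The c-completion $\overline M$ is the set of all S-related pairs. A point $p\in M$ is identified with $(I^-(p),I^+(p))$, and neither of these sets appears in another pair \cite{Sz}. The chronology is given by $(P,F)\overline\ll(P',F')\Leftrightarrow F\cap P'\ne\emptyset$.

Let $\LI$ and $\LS$ be the lower and upper limits of a sequence of sets. One writes $(P,F)\in L((P_n,F_n))$ when $P$, if non-empty, lies in $\LI(P_n)$ and is a maximal IP in $\LS(P_n)$, and $F$ satisfies the dual condition. The closed subsets of $\overline M$ are those closed under $L$. We use three facts.
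\begin{itemize}
\item[(C1)] A sequence converges to every point of its image under $L$. For $p\in M$, the set $\{(P,F):p\in P\}$ is open \cite[Prop.~3.39, Th.~3.27]{FHS}.
\item[(C2)] If $(P,F)\in\overline M$ has non-empty components, $P\subset\LI(P_n)$ and $F\subset\LI(F_n)$, then $(P,F)\in L((P_n,F_n))$ \cite[Lemma~3.15]{FHS}.
\item[(C3)] If $P\subset\downarrow F$, there are $P'\supset P$ and $F'\supset F$ with $P'\sim_SF'$. Indeed, by Zorn's lemma take $P'$ maximal in $\downarrow F$, and then $F'$ maximal in $\uparrow P'$.
\end{itemize}

\subsection{Envelopments}

An \emph{envelopment} is an open conformal embedding $i:M\hookrightarrow M_0$ in another spacetime. We regard $M$ as a subset of $M_0$, with closure $\Mi$ and boundary $\partial_iM$. The subscript $0$ refers to the causality of $M_0$. Strong causality means:
\begin{equation}\label{sc}
a_n\le_0b_n\le_0c_n,\quad a_n\to z,\quad c_n\to z\quad\Longrightarrow\quad b_n\to z .
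\end{equation}

For $z,w\in\Mi$, write $z\ll_iw$ if they are the endpoints of a future-directed timelike curve contained in $M$, except perhaps for its endpoints. Write $z\le_iw$ if $z=w$ or they are joined by a future-directed continuous causal curve of $M_0$ contained in $\Mi$. Up to reparametrization, continuous causal curves are the locally absolutely continuous ones with causal velocity almost everywhere \cite[Remark~2.3]{FHS}. Put
\[
P_z=\{p\in M:p\ll_iz\},\qquad F_z=\{q\in M:z\ll_iq\},
\]
\[
X^+=\{z\in\Mi:P_z\neq\emptyset\},\qquad X^-=\{z\in\Mi:F_z\ne\emptyset\}.
\]
The sets $\partial^\pm M=X^\pm\cap\partial_iM$ consist of the \emph{future} and \emph{past accessible} boundary points. The space $X=X^+\cup X^-$, with the induced topology and with $\ll_i$, is the \emph{accessible conformal completion} (denoted $\overline M^*_i$ in \cite{FHS}). By (\ref{sc}), a chain of $M$ converging to $z$ lies on a timelike curve with endpoint $z$.

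The envelopment is \emph{chronologically complete} if every timelike curve of $M$ has endpoints in $\Mi$. This holds if $\Mi$ is compact, and \emph{it is assumed in all the statements on equivalence}. Then all the chains generating an IP $P$ converge to one point $\hat\pi(P)\in X^+$, and dually for $\check\pi(F)$ \cite[Lemma~4.6, Th.~4.7, Prop.~4.8]{FHS}.

The completions are \emph{equivalent} if the map $\pi:\overline M\to X$, given by $\pi(P,F)=\hat\pi(P)$ for $P\ne\emptyset$ and $\pi(P,F)=\check\pi(F)$ for $F\neq\emptyset$, is well-defined, a homeomorphism and a chronological isomorphism.

\begin{definition}
A point $z\in\partial_iM$ is \emph{future deformable} if $\{w\in\Mi:p\ll_iw\}$ is a neighborhood of $z$ in $\Mi$ for every $p\in P_z$. It is \emph{future transitive} if $x\ll_iz\le_ix'$ implies $x\ll_ix'$ for all $x,x'$ in some neighborhood of $z$. (Both conditions are void if $z\notin X^+$.)

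The point is \emph{timelike deformable}\footnote{In \cite[Defn.~4.10]{FHS} this is phrased in terms of curves ending at $z$. We require the property for every final segment of those curves, which is how it is used there; see \cite[Prop.~4.11]{FHS}.} (resp.\ \emph{timelike transitive}) if it is future and past deformable (resp.\ transitive). It is \emph{regularly accessible} if it is both. These terms apply to the boundary when they apply to all its accessible points.
\end{definition}

Thus, \cite[Th.~4.16]{FHS} says that regular accessibility implies equivalence.

\section{Arbitrary envelopments}\label{s3}

\subsection{Openness of the chronology}

Consider the following consequence of timelike deformability:
\begin{itemize}
\item[(O)] For each $p\in M$, the sets $\{z:p\in P_z\}$ and $\{z:p\in F_z\}$ are open in $X$.
\end{itemize}

\begin{lemma}\label{lo}
Assume (O) and let $z\in X^+$.
\begin{itemize}
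\item[(i)] Every future-directed timelike curve of $M$ ending at $z$ has past $P_z$. Hence $z\mapsto P_z$ is a bijection from $X^+$ onto the set of IPs, with inverse $\hat\pi$.
\item[(ii)] If $z_n\to z$ in $X$, then $P_z\subset\LI(P_{z_n})$ and $P_z$ is a maximal IP in $\LS(P_{z_n})$.
\item[(iii)] If also $z\in X^-$, then $P_z\sim_SF_z$.
\end{itemize}
\end{lemma}

\begin{proof}
By (O), each $p\in P_z$ precedes all the points of $X$ close to $z$. This gives (i) and the inclusion in (ii).

Suppose $P_z\subset P_w\subset\LS(P_{z_n})$. Take chains $a_k\to z$ and $b_k\to w$ generating $P_z$ and $P_w$, with $a_k\ll b_k$. There are $n_k\to\infty$ with $b_k\ll_iz_{n_k}$. So (\ref{sc}) gives $w=z$, which proves (ii).

For (iii), apply (ii) to a chain $c_k\to z$ generating $F_z$. An IP lies in $\LS(I^-(c_k))$ if and only if it lies in $\downarrow F_z$. So $P_z$ is maximal in $\downarrow F_z$, and dually.
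\end{proof}

\subsection{Main result}

The two remaining conditions are the following.
\begin{itemize}
\item[(T1)] If $z\in X^+$, $z'\in X^-$ and $P_z\subset\downarrow F_{z'}$, then some $w\in X$ satisfies $P_z\subset P_w$ and $F_{z'}\subset F_w$.
\item[(T2)] If $z\in X^+\setminus X^-$, and a sequence $q_n\in M$ satisfies $P_z\subset\LI(I^-(q_n))$ but $q_n\not\to z$, then some $w\in X\setminus\{z\}$ satisfies $P_z\subset P_w\subset\LS(I^-(q_n))$. The dual property holds on $X^-\setminus X^+$.
\end{itemize}
Timelike transitivity asks for $P_z\subset P_w$ at \emph{every} nearby $w$ with $z\le_iw$. Here only one suitable $w$ is required, and only in situations produced by timelike curves of $M$.

\begin{theorem}\label{main}
The conformal and c-completions are equivalent if and only if (O), (T1) and (T2) hold.
\end{theorem}

\begin{proof}
\emph{Necessity.} The map $\pi$ is the identity on $M$, and $p\,\overline\ll\,(P,F)$ means $p\in P$. Since $\pi$ is a chronological isomorphism, $\pi^{-1}(z)=(P_z,F_z)$. Now (O) follows from (C1), and (T1) from (C3). If (T2) failed, $P_z$ would be maximal in $\LS(I^-(q_n))$, by Lemma~\ref{lo}(i). Then $q_n\to(P_z,\emptyset)$ in $\overline M$, so $q_n\to z$ in $X$, a contradiction.

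\emph{Sufficiency.} Put $\iota(z)=(P_z,F_z)$. Suppose $P_z\sim_SF_{z'}$ with both sets non-empty, and take $w$ as in (T1). Then
\[
P_z\subset P_w\subset\downarrow F_w\subset\downarrow F_{z'} .
\]
By maximality $P_z=P_w$, so $z=w$. Dually $z'=w$. Together with Lemma~\ref{lo}(i) and (iii), this shows that $P_z\sim_S\emptyset$ exactly when $z\in X^+\setminus X^-$, and dually. Therefore $\iota:X\to\overline M$ is a bijection, and $\pi$ is well-defined and inverse to it.

Clearly $z\ll_iz'$ if and only if $F_z\cap P_{z'}\neq\emptyset$, so $\iota$ is a chronological isomorphism. It is continuous by Lemma~\ref{lo}(ii) and (C1), because $X$ is metrizable. So far (T2) has not been used.

By the definition of the closed sets of $\overline M$, the continuity of $\pi$ follows if $\iota(z)\in L(\iota(z_n))$ implies $z_n\to z$. We may assume $z\in X^+$. Let $a_k\to z$ be a chain generating $P_z$.

If $z\in X^-$, let $c_k\to z$ generate $F_z$. For each $k$ we have $a_k\ll_iz_n\ll_ic_k$ for large $n$, and (\ref{sc}) applies.

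If $z\notin X^-$ and $z_n\not\to z$, take a subsequence $z_{n_k}$ which avoids a neighborhood of $z$ and satisfies $a_k\ll_iz_{n_k}$. Choose $q_k\in M$ with $a_k\ll q_k\ll_iz_{n_k}$, so close to $z_{n_k}$ that $q_k\not\to z$. Then $P_z\subset\LI(I^-(q_k))$ and $\LS(I^-(q_k))\subset\LS(P_{z_n})$. So (T2) contradicts the maximality of $P_z$ in $\LS(P_{z_n})$.
\end{proof}

The limit curve argument of \cite{FHS} now gives their theorem under weaker hypotheses.

\begin{corollary}\label{reg}
Assume (O). If the points of $\partial^+M$ are future transitive and those of $\partial^-M\setminus\partial^+M$ are past transitive, then the completions are equivalent. In particular, this happens if the boundary is regularly accessible.
\end{corollary}

\begin{proof}
We first prove the conclusion of (T2) for every $z\in\partial^+M$. Let $a_k\to z$ generate $P_z$. After passing to a subsequence, $q_k$ avoids a neighborhood of $z$ and $a_k\ll q_k$. The connecting timelike curves have a limit curve in $\Mi$ starting at $z$ \cite[Prop.~3.31]{BEE}. Choose $w\neq z$ on it, close to $z$. Along a subsequence, $w=\lim w_k$ with $w_k\ll q_k$. Transitivity gives $P_z\subset P_w$, and (O) gives $P_w\subset\LS(I^-(q_k))$. The dual argument completes (T2).

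By (C3), to obtain (T1) it suffices to show that $P_z\sim_SF_{z'}$ implies $z=z'$. This is known if $z\in M$. If $z\in\partial^+M$ and $z\ne z'$, the previous paragraph, applied to a chain generating $F_{z'}$, contradicts the maximality of $P_z$.
\end{proof}

\begin{corollary}\label{haus}
Suppose that $\Mi$ is compact and $X=\Mi$ (the latter holds if $\partial_iM$ is $C^1$ everywhere). Then the completions are equivalent if and only if (O) holds and $\overline M$ is Hausdorff.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Let $P_z\sim_SF_{z'}$ be generated by chains $a_k$ and $c_k$. The closures in $M_0$ of $I^+(a_k)\cap I^-(c_k)$ are nested, compact and connected. Their intersection is therefore connected, and it contains $z\in X^+$ and $z'\in X^-$. The open sets $X^\pm$ cover it, so it contains some $w\in X^+\cap X^-$.

Choose $w_k\to w$ with $a_k\ll w_k\ll c_k$. In $\overline M$, this sequence converges to $(P_w,F_w)$ by Lemma~\ref{lo}, and to $(P_z,F_{z'})$ by (C2). Hence $z=w=z'$, and (T1) follows from (C3). By the proof of Theorem~\ref{main}, $\iota$ is a chronological isomorphism and a continuous bijection from a compact space to a Hausdorff one.
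\end{proof}

\subsection{The globally hyperbolic case}

We say that $M$ is \emph{locally connected at} $z\in\partial_iM$ if every open neighborhood $U$ of $z$ in $M_0$ contains a neighborhood $V$ such that $V\cap M$ lies in a single component of $U\cap M$.

\begin{theorem}\label{gh}
If $M$ is globally hyperbolic, the following are equivalent:
\begin{itemize}
\item[(i)] The completions are equivalent.
\item[(ii)] The boundary is regularly accessible.
\item[(iii)] $M$ is locally connected at each accessible boundary point.
\end{itemize}
\end{theorem}

Step (b) below is familiar from the theory of spacetime extensions; compare \cite{GLS,GB}.

\begin{proof}
(ii)$\Rightarrow$(i) is Corollary~\ref{reg}. For the other implications we may assume $z\in\partial^+M$.

(i)$\Rightarrow$(iii). Let $U$ be a causally convex neighborhood of $z$, and $p\in P_z\cap U$. By (O), all the points of $M$ near $z$ are joined to $p$ by timelike curves of $M$. These curves lie in $U$.

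(iii)$\Rightarrow$(ii). Let $U$ be a causally convex open neighborhood of $z$ contained in a convex normal one, and let $p\in M\cap U$.

(a) \emph{The trace of $I^+(p)$ on $M\cap U\cap I_0^+(p)$ is open and closed there.} Indeed, $J^+(p)$ is closed in $M$. A point of $U\cap J^+(p)\setminus I^+(p)$ other than $p$ is joined to $p$ by a lightlike geodesic in $U$, so it is not in $I^+_0(p)$.

(b) \emph{If $w\in U$ lies in the closure of $I^+(p)$, then $I_0^+(p)\cap I_0^-(w)\subset M$.} Let $r$ be a point of this set. Choose $q\in I^+(p)\cap U$ so close to $w$ that $r\ll_0q$, and follow a timelike curve of $M_0$ from $p$ to $r$. As long as it remains in $M$, it remains in $I^-(q)$ by the dual of (a). So it stays in the compact set $J^+(p)\cap J^-(q)\subset M$, and cannot leave $M$.

Now let $p\in P_z\cap U$. By (iii) and (a), $z$ has an open neighborhood $V\subset U\cap I_0^+(p)$ with $V\cap M\subset I^+(p)$. By (b), $p\ll_iw$ for all $w\in V\cap\Mi$. As every point of $P_z$ precedes such a $p$, the point $z$ is future deformable.

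Finally, let $x\ll_iz\le_ix'$ with $x,x'\in V$. Then $x\ll_0x'$. Apart from its endpoints, a connecting timelike curve lies in $I_0^+(p)\cap I_0^-(x')\subset M$. So $x\ll_ix'$.
\end{proof}

In particular, for globally hyperbolic $M$ it is enough that $\Mi$ be a topological manifold with boundary $\partial_iM$ near its accessible boundary points. This covers corners and vertices, such as $i^\pm$ for Minkowski spacetime.

\section{Envelopments with $C^{1,1}$ boundary}\label{s4}

The boundary is of class $C^1$, $C^{1,\alpha}$, $C^{1,1}$ or Lipschitz if, near each accessible boundary point and in some smooth chart, $M$ is one side of the graph of a function of that class.

A $C^1$ point is called timelike, null or spacelike according to its tangent hyperplane. It is accessible, because some timelike vector is transverse to the boundary. A spacelike point cannot be both future and past accessible, because a defining function is monotone along the nearby timelike curves.

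\subsection{Inward timelike directions}

The following is a form of the classical push-up argument (compare \cite[Prop.~10.46]{O} and \cite[Lemma~4.23]{FHS}). It does not use chronological completeness.

\begin{lemma}\label{push}
Suppose that $M=\{\phi_1>0,\dots,\phi_k>0\}$ near $z$, where the $\phi_j$ are $C^1$ and vanish at $z$. Suppose that a past-directed timelike vector $T$ at $z$ satisfies $T\phi_j>0$ for all $j$. Then $z$ is future accessible, future deformable and future transitive.
\end{lemma}

\begin{proof}
Choose coordinates with $T=-\partial_t$ and $t$ temporal, and a small causally convex neighborhood $V$ of $z$. For $w\in V\cap\Mi$ and small $\lambda>0$, the point $w-\lambda\partial_t$ lies in $M$, and $w-\lambda\partial_t\ll_iw$.

Let $\gamma$ be a continuous causal curve in $V\cap\Mi$, parametrized by $t$, so that its velocity is bounded. Put $\gamma_\epsilon=\gamma-\lambda\partial_t$ with $\lambda=\epsilon e^{-Kt}$. For constants $c,C>0$ independent of $K$, and small $\epsilon$,
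\[
g(\gamma_\epsilon',\gamma_\epsilon')\le C\lambda-cK\lambda\qquad\text{a.e.}
\]
So for large $K$, the curve $\gamma_\epsilon$ is causal and contained in $M$.

Suppose now that $p\ll p'\le_iw$, with $p,p'\in M$ and $p',w\in V$. Applying this to a curve from $p'$ to $w$, we get $p\ll w-\lambda\partial_t$ for some small $\lambda>0$. Hence $p\ll w'-\lambda\partial_t\ll_iw'$ for all $w'\in\Mi$ near $w$. Taking $p\ll p'$ on a timelike curve ending at $z$, the choice $w=z$ gives deformability, and the choice $w=x'$ gives transitivity.
\end{proof}

The boundary is \emph{strongly accessible} if each point of $\partial^+M$ is the endpoint of a future-directed timelike curve of $M$ whose velocity remains timelike at the endpoint, and dually. At a $C^1$ point, a small perturbation of the opposite of this velocity is a vector $T$ as above. Lemma~\ref{push} and Corollary~\ref{reg} then yield:

\begin{corollary}\label{c1}
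If the boundary is $C^1$ and strongly accessible, the completions are equivalent.
\end{corollary}

\subsection{Null points accessible from both sides}

\begin{proposition}\label{null}
Let the boundary be $C^{1,1}$ near a null point $z$ at which the past-directed timelike vectors point inwards. If all the boundary points near $z$ are past accessible, then $z$ is past deformable and past transitive.
\end{proposition}

\begin{proof}
The boundary points near $z$ are accessible from both sides, so none of them is spacelike.

\smallskip
\emph{Step 1: coordinates.} Take a local solution $v$ of $g(\nabla v,\nabla v)=0$ which increases towards the future and whose gradient is transverse to the boundary. Complete it to coordinates $(u,v,x)$ centered at $z$, with $\partial_u=-\frac12\nabla v$. We can arrange that
\[
g=-du\,dv+\mathcal L(u,v,x,dx/dv)\,dv^2,\qquad M=\{u<f(v,x)\},
\]
where $\mathcal L(u,v,x,\omega)$ is a quadratic polynomial in $\omega$, $\mathcal L(0,\omega)=|\omega|^2$, $f(0)=0$ and $df(0)=0$.

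Dilate the coordinates and rescale $g$ by a constant. We may then assume that all this holds on $B=\{|u|,|v|,|x|\le9\}$, and that the $C^{1,1}$ norm of $f$ and the $C^2$ norms of the coefficients of $R=\mathcal L-|\omega|^2$ are at most $\delta$. Here $\delta$ is as small as we wish, and $C$ will denote constants independent of $\delta$. Let $V$ be a causally convex neighborhood of $z$ on which all the coordinates are smaller than $\delta$. Fix $w=(u_0,v_0,x_0)\in V\cap\Mi$.

\smallskip
\emph{Step 2: concavity.} Put $\|x\|_v^2=\int_{v_0}^v|x'|^2$. By a \emph{path} we mean an $H^1$ map $x$ on an interval $[v_0,v_1]$, $v_1\le v_0+1$, with $x(v_0)=x_0$ and $\|x\|_{v_1}\le2$. Let $u[x]$ solve
\[
u'=\mathcal L(u,v,x,x'),\qquad u(v_0)=u_0 .
\]
The \emph{lift} $v\mapsto(u[x](v),v,x(v))$ is a continuous causal curve in $B$. It lies in $M$ exactly where the \emph{margin}
\[
m[x](v)=f(v,x(v))-u[x](v)
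\]
is positive. We claim that, along any segment of paths $x+t\eta$,
\begin{equation}\label{conc}
t\longmapsto m[x+t\eta](v)+\tfrac12t^2\|\eta\|_v^2\quad\text{is concave.}
\end{equation}

Note that $|\eta(v)|\le\|\eta\|_v$. Let $\omega=x'+t\eta'$, and let dots denote $t$-derivatives of $u[x+t\eta]$. Then
\[
\dot u'=R_u\dot u+R_x\eta+(2\omega+R_\omega)\eta',\qquad
\ddot u'=R_u\ddot u+2|\eta'|^2+Q,
\]
where $Q$ is the Hessian of $R$ in $(u,x,\omega)$ evaluated on $(\dot u,\eta,\eta')$. A derivative of $R$ of order at most two which involves $j$ derivatives in $\omega$ is bounded by $C\delta(1+|\omega|)^{2-j}$. Hence $\int|R_u|\le C\delta$, and the Gronwall and Cauchy--Schwarz inequalities give successively
\[
|\dot u(v)|\le C\|\eta\|_v,\qquad\int_{v_0}^v|Q|\le C\delta\|\eta\|_v^2,\qquad
\ddot u(v)\ge(2-C\delta)\|\eta\|_v^2 .
\]
Moreover, the $t$-derivative of $f(v,x(v)+t\eta(v))$ is Lipschitz with constant $C\delta\|\eta\|_v^2$. This proves (\ref{conc}). It also shows that lifts depend continuously on the path in $H^1$.

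\smallskip
\emph{Step 3: a comparison path.} Completing the square, write
\[
f_v+f_x\cdot\omega-\mathcal L(f,v,x,\omega)=H(v,x)-A_{v,x}\bigl(\omega-W(v,x)\bigr).
\]
Here $A_{v,x}$ is a quadratic form within $C\delta$ of the Euclidean one, and $W$ is Lipschitz with Lipschitz norm at most $C\delta$. The tangent hyperplanes of the boundary contain causal vectors. These have $dv\neq0$, since $\partial_u$ is not tangent. This means that $H\ge0$.

Along any path,
\begin{equation}\label{ode}
m'=H-A(x'-W)+\kappa m,\qquad\textstyle\int|\kappa|\le C\delta,\qquad m(v_0)\geq0,
\end{equation}
where $\kappa$ is a difference quotient of $\mathcal L$ in $u$. Let $\zeta$ be the path which solves $\zeta'=W(v,\zeta)$, and put $E=m[\zeta]$. By (\ref{ode}), $E\ge0$, and once $E$ is positive it remains so.

For $x=\zeta+\eta$ we have $|x'-W(v,x)|\le|\eta'|+C\delta|\eta|$. So (\ref{ode}) gives
\begin{equation}\label{low}
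m[\zeta+\eta](v)\ge-2\|\eta\|_v^2 .
\end{equation}
Now let $\|\eta\|_{v_1}\le\frac12$. Apply (\ref{conc}) to $\zeta+t\eta$ at $t=-\frac15,0,1$, and use (\ref{low}) at $t=-\frac15$. We get
\begin{equation}\label{key}
E(v)\ge\tfrac16\,m[\zeta+\eta](v)+\tfrac1{30}\|\eta\|_v^2 .
\end{equation}
(This is an analogue of Glaeser's bound for the gradient of a non-negative function.)

\smallskip
\emph{Step 4: causal curves define paths.} Take a continuous causal curve in $V\cap\Mi$ starting at $w$, with a Lipschitz parameter $s$. Then $v_s\ge0$. Almost everywhere on $\{v_s=0\}$ we have $x_s=0$ and $u_s\ge0$. Almost everywhere else, $u_s\ge\mathcal L(u,v,x,x_s/v_s)\,v_s$.

So $x$ is an absolutely continuous function of $v$, with $\int|dx/dv|^2dv\le C\delta$. Thus it is a path $\zeta+\eta$ with $\|\eta\|\le\frac12$. By Gronwall's inequality, $u\ge u[x]$ along the curve. Hence $m[x]\ge0$, with strict inequality wherever the curve is in $M$.

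If $w\in\partial_iM$, apply this to a timelike curve of $M$ issuing from $w$. Then (\ref{key}) shows that $E>0$ on $(v_0,v_0+1]$. The same is clear if $w\in M$. Therefore the lift $\beta_w$ of $\zeta$ lies in $M$ for $v>v_0$.

Put $G_w=I^+[\beta_w]$. If $q\in G_w$, we can choose successively points $q\gg q_1\gg q_2\gg\cdots$ of $G_w$, close to $\beta_w$ and converging to $w$. Hence $G_w\subset F_w$.

\smallskip
\emph{Step 5: if $w\le_iq'\ll q$, with $q'\in M\cap V$, $q\in M$ and $v_1:=v(q')>v_0$, then $q\in G_w$.}

Let $\zeta+\eta$ be the path of a causal curve from $w$ to $q'$. Its margin is non-negative, so $\|\eta\|_v^2\le30E(v)$ by (\ref{key}). For $\theta\in[0,1]$, let $c_\theta$ be the lift of $\zeta+\theta\eta$ on $(v_0,v_1]$. By concavity, its margin is at least $(1-\theta)E$. So $c_\theta\subset M$ for $\theta<1$.

We claim that
\begin{equation}\label{incl}
I^+[c_\theta]\subset I^+[c_{\theta-h}]\qquad\text{for }0<h\le\min\{\theta,(1-\theta)/600\}.
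\end{equation}
Let $\chi_k$ be equal to $1$ up to $v_0+1/k$, equal to $0$ from $v_0+2/k$ on, and affine in between. Then
\[
\|\chi_k\eta\|_v\le3\|\eta\|_{\min\{v,\,v_0+2/k\}} .
\]
Consider the path
\[
x_k=\zeta+\theta\eta-h\chi_k\eta=\theta(\zeta+\eta)+h(\zeta-\chi_k\eta)+(1-\theta-h)\zeta .
\]
By concavity and (\ref{low}), for $v>v_0$,
\[
m[x_k](v)\ge-18h\|\eta\|_v^2+(1-\theta-h)E(v)\ge(1-\theta-541h)E(v)>0 .
\]
So the lift of $x_k$ is a causal curve in $M$. It agrees with $c_{\theta-h}$ near $v_0$, and it converges to $c_\theta$ as $k\to\infty$. This proves (\ref{incl}).

Finitely many applications of (\ref{incl}) give $I^+[c_\theta]\subset G_w$ for every $\theta<1$. The point $c_1(v_1)$ is $q'$, or lies below $q'$ on a $u$-line. So it belongs to $M$ and $c_1(v_1)\ll q$. Then $c_\theta(v_1)\ll q$ for $\theta$ close to $1$, and $q\in G_w$.

\smallskip
\emph{Step 6: conclusion.} Let $q\in F_z$, and choose $q'\in M\cap V$ with $z\ll_iq'\ll q$. By Step 5, $\beta_z(v)\ll q$ for some small $v>0$. The curve $\beta_w$ solves a Lipschitz differential equation, so $\beta_w(v)$ depends continuously on $w$. Hence $q\in G_w\subset F_w$ for all $w\in\Mi$ near $z$. Thus $z$ is past deformable.

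If $w\le_iz\ll_ix'$ with $w\in V$, choose $q'\ll q$ on the timelike curve from $z$ to $x'$, with $q'\in V$. Step 5 gives $w\ll_iq$, and therefore $w\ll_ix'$. Thus $z$ is past transitive.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{c11}
If the boundary is $C^{1,1}$, the following are equivalent:
\begin{itemize}
\item[(i)] The completions are equivalent.
\item[(ii)] The boundary is regularly accessible.
\item[(iii)] The boundary is timelike deformable.
\item[(iv)] $\partial^+M$ and $\partial^-M$ are open in $\partial_iM$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (ii) implies (iii) trivially, and (i) by Corollary~\ref{reg}. Each of (i) and (iii) implies (O), so that $X^\pm$ are open in $X$. Since all the boundary points near an accessible one are accessible, (iv) follows.

Assume (iv), and let $z$ be an accessible boundary point. If $z$ is timelike, Lemma~\ref{push} and its dual apply. Otherwise, we may assume that the past-directed timelike vectors point inwards, and Lemma~\ref{push} gives the two future conditions. The past conditions are void unless $z\in\partial^-M$. In that case $z$ is null, and (iv) allows us to apply Proposition~\ref{null}.
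\end{proof}

\begin{remark}
The proof of (iv)$\Rightarrow$(ii) is local. So it applies to the $C^{1,1}$ part of any boundary, and only the remaining points need to be checked separately.
\end{remark}

\section{Appendix: three examples}

\subsection{The regularity $C^{1,1}$ is sharp}

\begin{proposition}\label{e1}
For each $\alpha\in(0,1)$ there is a bounded domain of $\LL^3$ with $C^{1,\alpha}$ boundary such that $\partial^\pm M$ are open in $\partial_iM$ but the completions are not equivalent.
\end{proposition}

\begin{proof}
Let $g=-du\,dv+dx^2$. Take a smooth bounded convex domain which agrees with $\{u<v\}$ on a large cube centered at $0$. By convexity, a boundary point $z$ is future accessible if and only if $I_0^-(z)$ meets the domain. This is an open condition, and so is its dual.

Inside the cube, replace the timelike face $u=v$ by the graph of
\[
f(v,x)=(1-\chi(x))\,v+\chi(x)\bigl(\sigma(v)+\beta(v)|x|^{1+\alpha}\bigr).
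\]
The functions $\sigma,\beta,\chi$ are smooth and chosen as follows:
\begin{itemize}
\item $\sigma=0$ on $[-\frac14,\frac14]$, $\sigma'>0$ elsewhere, and $\sigma(v)=v$ for $|v|\ge1$;
\item $\beta=1$ on $[-\frac12,\frac12]$, and $\beta$ is supported in $(-1,1)$;
\item $0\le\chi\le1$, $\chi=1$ near $0$, and the support of $\chi$ is so small that $|\beta'||x|^{1+\alpha}<\sigma'$ on $\operatorname{supp}\beta'\times\operatorname{supp}\chi$.
\end{itemize}

The graph is timelike where $4f_v+f_x^2>0$. We have $f_v\ge0$, with equality only if $\chi=1$ and $|v|\le\frac14$. At such points $|f_x|=(1+\alpha)|x|^\alpha$. So the graph is timelike except on the segment $\{u=x=0,\ |v|\le\frac14\}$.

The points $(0,v_0,0)$ of this segment are future accessible by Lemma~\ref{push}. They are also past accessible. Indeed, with $n=1/(1-\alpha)$ and small $\epsilon$, the curves
\[
v=v_0+s,\qquad x=\pm\epsilon s^n,\qquad u=\tfrac12|x|^{1+\alpha}\qquad(s>0\text{ small})
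\]
lie in $M$. They are timelike because $|x'|=n\epsilon^{1-\alpha}|x|^\alpha<\frac{1+\alpha}2|x|^\alpha$. Thus the whole graph lies in $\partial^+M\cap\partial^-M$, and $\partial^\pm M$ remain open.

For $v_0=0$ the two curves have different futures. A timelike curve from one to the other would cross $x=0$ at a point with $u>0$ and $0<v<\frac14$, which is not in $M$. By Lemma~\ref{lo}(i), condition (O) fails.
\end{proof}

\subsection{Timelike transitivity is not necessary}

\begin{proposition}\label{e2}
There is a bounded domain of $\LL^3$ whose completions are equivalent but whose boundary is not timelike transitive.
\end{proposition}

\begin{proof}
Let $K\subset[0,1]$ be a Cantor set of positive measure. Put $S=(-1,2)^2\setminus(K\times K)$ and $M=(0,1)\times S$, with $g=-dt^2+dx^2+dy^2$.

By moving along horizontal and vertical lines which avoid $K\times K$, one sees that the intrinsic distance $d$ of $S$ lies between the Euclidean distance and $\sqrt2$ times it. So $d$ extends continuously to $\overline S=[-1,2]^2$. Then $X=[0,1]\times\overline S$, and
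\[
(t,q)\ll_i(t',q')\iff t'-t>d(q,q').
\]
This gives (O). If $P_z\subset\downarrow F_{z'}$, then $t'-t\ge d(q,q')$, so (T1) holds with $w=z$. If $z=(1,q)$ and $P_z\subset\LI(I^-(q_n))$, then $q_n\to z$, so (T2) is void. By Theorem~\ref{main}, the completions are equivalent.

Along a curve in $S$, the conditions $x\in K$ and $y\in K$ never hold together. So its length is at least $\int(1_K(x)|x'|+1_K(y)|y'|)$. If $a$ is a density point of $K$ and $h>0$ is small, it follows that
\[
d\bigl((a,a),(a+h,a+h)\bigr)\ge2\,|K\cap[a,a+h]|>\sqrt2\,h .
\]
Put $z=(\frac12,a,a)$ and $z'=z+(\sqrt2h,h,h)$. Then $z\le_iz'$, but the points of $P_z$ close to $z$ do not belong to $P_{z'}$.
\end{proof}

\subsection{Timelike deformability is not sufficient}

\begin{theorem}\label{e3}
There is a chronologically complete envelopment $M\subset\LL^4$, with Lipschitz and timelike deformable boundary, for which $\pi$ is not even well-defined.
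\end{theorem}

\begin{proof}
\emph{The spacetime.} On $\R^4$ take
\[
g=-du\,dv+dx^2+dy^2+x\,dv^2 .
\]
This is $\LL^4$, as the substitution $x=\bar x+v^2/4$, $u=\bar u+v\bar x+v^3/6$ shows. Future-directed timelike curves can be parametrized by $v$, and are characterized by
\begin{equation}\label{tl}
u'>x'^2+y'^2+x .
\end{equation}
Put $\xi=\frac43\max\{x,0\}^{3/2}$. In the region $x>0$, (\ref{tl}) implies $u'>|\xi'|$.

Choose a smooth function $\psi$ with $\psi=0$ on $(-\infty,-1]$, $\psi>0$ elsewhere, and $0\le\psi'\le1$. Define
\[
\Omega_\pm=\pm u+2\xi+\tfrac1{12}y^2+\psi(\pm v)\,x,
\]
\[
D=\{x>0,\ \Omega_+>0,\ \Omega_->0\},\qquad M=D\cap\{|u|<1,\ |v|<3\}.
\]
The isometry $(u,v)\mapsto(-u,-v)$ preserves both sets and reverses time. The set $M$ is connected, since each $u$-line meets it, if at all, in an interval containing $u=0$. Along a timelike curve of $M$, the coordinates $u,v$ are monotone and $\int(x'^2+y'^2)\le2$. So the envelopment is chronologically complete.

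Let $\Gamma$ be the curve $\Gamma(v)=(0,v,0,0)$. At a boundary point outside $\Gamma$, all the active constraints increase strictly along $-u\partial_u+\epsilon(\partial_x-v\partial_v)$, for small $\epsilon>0$. On $\Gamma$, the same is true of $\partial_x+\frac12(\psi(-v)-\psi(v))\partial_u-v\partial_v$. The constraints are $C^1$, so the boundary is Lipschitz.

\smallskip
\emph{Deformability: reduction to part of $\Gamma$.} By symmetry, it suffices to prove future deformability. Since $u$ and $v$ increase strictly along timelike curves of $D$, it suffices to prove it for $D$. Lemma~\ref{push} applies at the following points.
\begin{itemize}
\item The points on a single face, since the faces are timelike. This is clear for $x=0$. For the other two, use the symmetry and
\[
g^{-1}(d\Omega_+,d\Omega_+)=-4x-4\psi'x+(4\sqrt x+\psi)^2+\tfrac1{36}y^2\ge8x .
\]
\item The points of the edges $x=\Omega_\pm=0$, $y\ne0$. An edge is tangent to the lightlike vector $\partial_v$ and to a vector not orthogonal to it. So it has a timelike tangent vector, which can be perturbed to point inwards for both faces.
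\item The points $\Gamma(v)$ with $v>-1$. Take $T=-a\partial_u-\partial_v+b\partial_x$, where $b>0$ and $b^2<a<\psi(v)b$.
\end{itemize}

\smallskip
\emph{Deformability at $z=\Gamma(v_0)$, $v_0\le-1$.} For $w\in\overline D$, let $\rho_w(\tau)$, $\tau\geq0$, be the curve starting at $w$ with
\[
v=v(w)-\tau,\qquad y=y(w),\qquad\sqrt x=\sqrt{x(w)}+\tau/2,\qquad du/d\tau=-\tfrac52x .
\]
It is past-directed timelike for $\tau>0$, and $d\Omega_\pm/d\tau\ge x/2$ along it. So $\rho_w(\tau)\in D$ and $\rho_w(\tau)\ll_iw$. Moreover, $\rho_w(\tau)$ is continuous in $w$. It is therefore enough to show that every $p\ll_iz$ satisfies $p\ll\rho_z(\tau)$ for some $\tau>0$.

Observe that $u=-\frac54\xi$ on $\rho_z$. Thus $\rho_z$ lies in the set $D_0=\{x>0,\ -2\xi<u<0\}\subset D$, which is invariant under translations in $v$ and $y$.

First we move a curve from $p$ to $z$ into $D_0$. Take a final segment of it, starting in $I^+(p)$, with $v_0-v\le1$. On this segment $\psi(v)=0$, so $0<-u<2\xi+y^2/12$. Put $J(v)=\int_v^{v_0}y'^2$, so that $y^2\le(v_0-v)J$.

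For small $\theta>0$, replace $y$ by $y_\theta=(1-\theta)y$ and $u$ by $u_\theta=u+\theta J$. The new curve satisfies (\ref{tl}), starts in $I^+(p)$ and ends at $z$. It also satisfies
\[
0<-u_\theta<2\xi+\tfrac1{12}y^2-\theta J\le2\xi+\tfrac1{12}y_\theta^2,
\]
so it lies in $D$. For $v_0-v\le\theta$, the same inequality shows that it lies in $D_0$.

We have obtained a timelike curve in $D_0$ which starts in $I^+(p)$ and ends at $z$. Its small translates in $v$ and $y$ also lie in $I^+(p)$. Hence there is $\epsilon>0$ with the following property. For $(u_1,x_1)$ the coordinates of any point of this curve close to $z$,
\begin{equation}\label{sheet}
(u_1,v,x_1,0)\in I^+(p)\qquad\text{whenever }|v-v_0|<\epsilon .
\end{equation}
Here $\xi_1<-u_1<2\xi_1$, because $u'>|\xi'|$.

For small $\tau$, consider the straight segment in the $(u,\xi)$-plane from $(u_1,\xi_1)$ to the projection of $\rho_z(\tau)$. It lies in the convex sector $-2\xi<u<0$ and satisfies $du>|d\xi|$. Lift it by putting $y=0$ and $dv=du/(2x)$, so that it ends at $\rho_z(\tau)$. Along the lift $g=-(du^2-d\xi^2)/(4x)$, so it is timelike.

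If $s\in[0,1]$ is the affine parameter of the segment, then $\xi\ge(1-s)\xi_1$ and $du\le2\xi_1ds$. So the variation of $v$ along the lift is at most
\[
C\xi_1^{1/3}\int_0^1(1-s)^{-2/3}ds=3C\xi_1^{1/3}.
\]
For small $\xi_1$ and $\tau$, the lift thus starts at one of the points (\ref{sheet}). Hence $p\ll\rho_z(\tau)$, as required. In particular, $M$ satisfies (O).

\smallskip
\emph{Failure of (T1).} Let $z=\Gamma(-2)\in X^+$ and $z'=\Gamma(2)\in X^-$. For small $r>0$, the curves
\begin{equation}\label{lane}
v\longmapsto\bigl(2r^3(v-3),\,v,\,r^3,\,r\bigr),\qquad|v|\le2,
\end{equation}
are timelike and contained in $M$. Their endpoints tend to $z$ and $z'$ as $r\to0$. By (O), $P_z\subset\downarrow F_{z'}$.

Suppose that $P_z\subset P_w$ and $F_{z'}\subset F_w$. Since $u\pm\xi$ increase along timelike curves, $\xi(w)\le u(w)\le-\xi(w)$. So $u(w)=x(w)=0$. By (\ref{tl}), $(\Delta y)^2\le\Delta u\,\Delta v$ along timelike curves, so also $y(w)=0$. Thus $w=\Gamma(s)$ for some $s$.

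Along a timelike curve of $M$ from $p\in P_z$ to $w$, we have $u<0$ and $y^2\le6|u|$. Where $v\le-1$, the inequality $\Omega_+>0$ then gives $\xi>|u|/4$. So (\ref{tl}) yields $u'>x>c|u|^{2/3}$ there, for a constant $c>0$. Integrating,
\[
\min\{s,-1\}-v(p)\le\frac3c\,|u(p)|^{1/3}.
\]
Letting $p\to z$, we obtain $s\le-2$. By symmetry $s\ge2$, which is absurd.

So (T1) fails. The pair $P'\sim_SF'$ obtained from $P_z$ and $F_{z'}$ by (C3) must then satisfy $\hat\pi(P')\ne\check\pi(F')$.
\end{proof}

\begin{remark}
Condition (T2) does not follow from deformability either. Let $M'=M\cap\{u<\xi/2\}$. It inherits chronological completeness and deformability, because $u-\xi/2$ increases strictly along timelike curves. The point $z=\Gamma(-2)$ is now only future accessible.

The curves (\ref{lane}) lie in $M'$. For $r=1/n$, their final points $q_n$ satisfy $P_z\subset\LI(I^-(q_n))$ and $q_n\not\to z$. However, $P_z\subset P_w$ forces $\xi(w)\le u(w)\le\xi(w)/2$. The estimate above then gives $w=z$.
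\end{remark}

\end{document}
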